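\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\br{{\bf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Krein-Rutman theorem for homogeneous maps under asymptotic
compactness, and the equality of spectral radii and
Collatz-Wielandt bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a continuous, homogeneous, order-preserving map on a cone in a
normed vector space, with cone spectral radius $r>0$. We prove that $r$ is
an eigenvalue of $B$, with an eigenvector in the cone, provided that the end
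points of ever longer, uniformly bounded orbit segments of $B/r$ always
have a convergent subsequence. The cone need not be normal, solid, complete,
or a lattice. The theorem covers all maps with a compact power, which answers a question
raised by Thieme. On complete cones it covers all maps whose cone essential
spectral radius is less than $r$, as conjectured by Mallet-Paret and
Nussbaum. The proof rests on an approximate supremum operation that is
available in every cone, and it uses no topological fixed point theorem. We also
show, without any compactness, that the lower Collatz-Wielandt bound equals
the Collatz-Wielandt radius, and we prove an upper counterpart for
continuous, uniformly order-bounded maps.
\end{abstract}

\section{Introduction and expos\'e of the results}
\label{sec:intro}

If a power of a positive linear map has a positive fixed point, then the sum
over the periodic orbit is a fixed point of the map itself. This device is
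lost for maps that are only homogeneous and order-preserving, such as those
in two-sex population models. As a consequence, nonlinear
Krein-Rutman theorems have needed extra assumptions whenever compactness
is a property of the iterates rather than of the map. We show that these
assumptions can be omitted.

\subsection{Cones, maps, and spectral radii}

Let $X$ be a real normed vector space. By a {\em cone} we mean a closed convex
set $C\ne\{0\}$ with $\R_+C\subseteq C$ and $C\cap(-C)=\{0\}$. We fix a cone
$X_+$ and write $x\le y$ if $y-x\in X_+$. As in \cite{MPNu}, our maps may
be defined on a smaller cone $C\subseteq X_+$; the order is always that of
$X_+$. We set
\[
\dot C=C\setminus\{0\},\qquad U=\{x\in C;\ \|x\|\le 1\}.
\]
A map $B:C\to C$ is {\em homogeneous} if $B(tx)=tB(x)$ for $t\ge0$ and $x\in C$,
and {\em order-preserving} if $B(x)\le B(y)$ for $x,y\in C$ with $x\le y$.
A homogeneous map is {\em bounded} if $\|B\|_+=\sup_{x\in U}\|B(x)\|$ is finite,
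as is the case if $B$ is continuous. It is {\em power compact} if $B^m(U)$
has compact closure for some $m\in\N$. The {\em cone spectral radius} of a
bounded homogeneous map, due to Bonsall \cite{Bon}, is
\begin{equation}
\label{eq:radius}
\br_+(B)=\lim_{n\to\infty}\|B^n\|_+^{1/n}=\inf_{n\in\N}\|B^n\|_+^{1/n}.
\end{equation}
The growth factors and the {\em orbital spectral radius} are
\[
\gamma_B(x)=\limsup_{n\to\infty}\|B^n(x)\|^{1/n},\qquad
\br_o(B)=\sup_{x\in C}\gamma_B(x).
\]

For bounded $S\subseteq C$, Kuratowski's measure of noncompactness $\alpha(S)$
is the infimum of all $d>0$ such that finitely many sets of diameter at most
$d$ cover $S$. We also allow other {\em homogeneous measures of
noncompactness} $\nu$ \cite[Sec.3]{AGN}. Like $\alpha$, they take values in
$\R_+$ and have the following properties, the only ones we use:
$\nu(tS)=t\nu(S)$ for $t>0$; $\nu(S)\le\nu(T)$ if $S\setminus T$ is finite;
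and $S$ is totally bounded if $\nu(S)=0$.

\subsection{Earlier results on eigenvectors}

Let $B:X_+\to X_+$ be continuous, homogeneous and order-preserving, and let
$r=\br_+(B)>0$. If $B$ is compact, then $B(v)=rv$ for some $v\in\dot X_+$.
This is a theorem of Nussbaum \cite{Nus81} (see the introduction of
\cite{LeNu}), with forerunners by Krein and Rutman \cite{KrRu} and
Krasnosel'skii \cite{Kra}.

Now let $X$ be a Banach space and assume instead that there are $m\in\N$ and
$0\le k<r^m$ such that
\begin{equation}
\label{eq:set-contr}
\nu(B^m(S))\le k\,\nu(S)\quad\hbox{for all bounded subsets $S$ of the cone.}
\end{equation}
The following conclusions are known.
\begin{itemize}
\item $B^m(w)=r^mw$ for some $w\in\dot X_+$ (Mallet-Paret and Nussbaum
\cite[Thm.3.1]{MPNu02}, \cite[Thm.3.4]{MPNu}).
\item $B(v)\ge rv$ for some $v\in\dot X_+$ if any two elements of $X_+$ have a
supremum (Akian, Gaubert and Nussbaum \cite[Thm.5.1]{AGN}).
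\item $B(v)=rv$ for some $v\in\dot X_+$ if $X_+$ is normal and solid and $B$ is
uniformly continuous on bounded sets \cite[Thm.1.1]{AGN}.
\end{itemize}
Other sufficient conditions, involving order-boundedness or strict
monotonicity, are due to Thieme \cite{Thi13,Thi14}. See \cite{Thi24} for a
monograph on the subject and \cite{ZhZh} for recent applications.
In \cite[Sec.1]{Thi14}, Thieme records as an open problem whether power
compactness alone gives an eigenvector of $B$.

Mallet-Paret and Nussbaum \cite{MPNu} go further. They show that essential
spectral radii based on (\ref{eq:set-contr}) have serious defects, and they
replace them by a {\em cone essential spectral radius}, which
records for which $\lambda$ the iteration of $B/\lambda$, started in $U$, drives
the measure of noncompactness to zero. We use it in the form
\begin{equation}
\label{eq:rho}
\rho(B)=\inf\big\{\lambda>0;\ \alpha(U_n(\lambda))\to0
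\hbox{ as }n\to\infty\big\},
\end{equation}
where
\begin{equation}
\label{eq:Un}
U_n(\lambda)=\big\{\lambda^{-n}B^n(x);\ x\in C,\
\lambda^{-j}B^j(x)\in U\hbox{ for }j=0,\dots,n\big\}.
\end{equation}
We recall \cite[(3.5)]{MPNu} in substance here and do not claim literal agreement.
Any version in which $U_n(\lambda)$ is replaced by a larger set, such as
the full image $\lambda^{-n}B^n(U)$, gives a radius at least as large as
(\ref{eq:rho}) and so is covered by our results too.

Conjecture 4.1 of \cite{MPNu} asserts that, on a complete cone $C\subseteq X_+$,
$r$ is an eigenvalue whenever it exceeds the cone essential spectral radius.
It is verified there for special classes, among them compact
perturbations of maps that are linear on $C$, and it is related to
old problems of asymptotic fixed point theory. The best known of these, on
fixed points of maps with a compact iterate, was later settled by Cauty
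\cite{Cau}. We use neither his theorem nor the fixed point index.

\subsection{Eigenvectors of admissible maps}

The following notion is a discrete-time form of Rybakowski's admissibility
condition from Conley index theory \cite{Ryb}, imposed on $U$.

\begin{definition}
\label{def:adm}
Let $B:C\to C$ be homogeneous and $\lambda>0$. The map $B/\lambda$ is
{\em admissible} if every sequence $(v_k)$ with $v_k\in U_{n_k}(\lambda)$ and
$n_k\to\infty$ has a convergent subsequence.
\end{definition}

Our main result is proved in Section \ref{sec:eigen}.

\begin{theorem}
\label{re:main}
Let $B:C\to C$ be continuous, homogeneous and order-preserving. Assume that
$r=\br_+(B)>0$ and that $B/r$ is admissible.

Then $B(v)=rv$ for some $v\in\dot C$.
\end{theorem}

\begin{corollary}
\label{re:cases}
Let $B:C\to C$ be continuous, homogeneous and order-preserving, and
$r=\br_+(B)>0$. Each of the following conditions implies that $B/r$ is admissible
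and hence that $B(v)=rv$ for some $v\in\dot C$.
\begin{itemize}
\item[(a)] $B$ is power compact.
\item[(b)] $C$ is complete and $\rho(B)<r$.
\item[(c)] $C$ is complete and $\inf_{n\in\N}r^{-n}\nu(B^n(U))=0$ for some
homogeneous measure of noncompactness $\nu$.
\end{itemize}
\end{corollary}

Part (a) answers Thieme's question, and part (b) is the conjecture of
Mallet-Paret and Nussbaum. Part (c) contains (\ref{eq:set-contr}), which gives
$\nu(B^{mn}(U))\le k^n\nu(U)$, but it requires no rate of decay. Condition (c) is
sharp: for no $\epsilon>0$ can it be replaced by
$\sup_n r^{-n}\alpha(B^n(U))\le\epsilon$, nor can $r^n$ be replaced by
$\|B^n\|_+$ (Example \ref{exp:sharp}).

\subsection{Lower Collatz-Wielandt numbers}

In the notation of \cite{Thi14}, the lower Collatz-Wielandt number of
$x\in\dot C$ is $[B]_x=\sup\{\lambda\ge0;\ B(x)\ge\lambda x\}$. The
{\em lower Collatz-Wielandt bound} and the {\em Collatz-Wielandt radius} are
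\[
cw(B)=\sup_{x\in\dot C}\,[B]_x,\qquad
\br_{cw}(B)=\sup_{x\in\dot C}\,\sup_{n\in\N}\,[B^n]_x^{1/n}.
\]
For bounded, homogeneous, order-preserving maps on $X_+$, one has
\cite[Thm.1.8]{Thi14}
\begin{equation}
\label{eq:ineq}
cw(B)\le\br_{cw}(B)\le\br_o(B)\le\br_+(B).
\end{equation}
The first two numbers agree if finite suprema exist in the cone
\cite[Prop.1.12]{Thi14}. In Section \ref{sec:sup} we show that they always do.

\begin{theorem}
\label{re:lower}
If $B:C\to C$ is homogeneous and order-preserving, then $cw(B)=\br_{cw}(B)$.
\end{theorem}

\subsection{Upper Collatz-Wielandt numbers}

Let $C=X_+$ and $u\in\dot X_+$. We write $x\sim u$ if $au\le x\le bu$ for some
$a,b>0$. With $\|B\|_x=\inf\{\lambda\ge0;\ B(x)\le\lambda x\}$ and
$\inf\emptyset=\infty$, the upper Collatz-Wielandt radius and bound at $u$ are
\[
\eta^u(B)=\inf_{n\in\N}\|B^n\|_u^{1/n},\qquad
CW_u(B)=\inf_{x\sim u}\|B\|_x .
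\]
$B$ is {\em uniformly $u$-bounded} if, for some $c>0$,
\begin{equation}
\label{eq:ubound}
B(x)\le c\|x\|u,\qquad x\in X_+.
\end{equation}
If $u$ is an interior point of $X_+$, then every bounded homogeneous map
satisfies (\ref{eq:ubound}), and $CW_u(B)$ is the infimum $CW(B)$ of $\|B\|_x$
over all interior points $x$.

\begin{theorem}
\label{re:upper}
Let $B:X_+\to X_+$ be continuous, homogeneous, order-preserving and uniformly
$u$-bounded, $u\in\dot X_+$. Then $CW_u(B)=\eta^u(B)$.
\end{theorem}

In \cite[Sec.12.4, Sec.13]{Thi14} this equality is derived from compactness
assumptions or from eigenvectors of perturbed maps. For normal cones in Banach
spaces, formulas of this type without compactness are known; see
\cite[Thm.1.1]{AGN} and \cite[Sec.4]{LLNW}. Theorem \ref{re:upper} is a modest
extension of those. Together with Theorem \ref{re:main} it gives the following
comparison theorem.

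\begin{theorem}
\label{re:all}
Let $B:X_+\to X_+$ be continuous, homogeneous and order-preserving, and
$r=\br_+(B)$. If $r>0$, assume that $B/r$ is admissible. Then
\[
cw(B)=\br_{cw}(B)=\br_o(B)=\br_+(B).
\]
If $B$ is also uniformly $u$-bounded for some $u\in\dot X_+$, in particular
if $u$ is an interior point of $X_+$, then
\[
\br_+(B)=\gamma_B(u)=\eta^u(B)=CW_u(B).
\]
\end{theorem}

In \cite[Thm.1.17, Sec.12.4]{Thi14} these equalities and the eigenvector are
obtained on complete cones for $B=K+A$, where $K$ is compact and $A$ is a
bounded positive linear map with spectral radius less than $r$. In that case
$B^n-A^n$ is compact and $\alpha(B^n(U))\le2\|A^n\|$, so Corollary
\ref{re:cases} (c) applies.

Theorems \ref{re:upper} and \ref{re:all} are proved in Section \ref{sec:upper}.
Section \ref{sec:examples} examines the hypotheses by way of examples, and
Section \ref{sec:semiflow} treats continuous time.

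\section{More about admissible maps}
\label{sec:adm}

Let $B:C\to C$ be homogeneous. The sets in (\ref{eq:Un}) satisfy
\begin{equation}
\label{eq:nested}
U_{n+1}(\mu)\subseteq U_n(\mu)\subseteq U_n(\lambda)\subseteq\lambda^{-n}B^n(U),
\qquad 0<\lambda\le\mu .
\end{equation}
For the first inclusion, replace the initial point $x$ by $B(x)/\mu$. For the
second, replace it by $(\lambda/\mu)^nx$; this multiplies the $j$th point of
the orbit segment by $(\lambda/\mu)^{n-j}\le1$ and leaves the end point unchanged.

\begin{lemma}
\label{re:suff}
Under each of the conditions (a), (b), (c) of Corollary \ref{re:cases},
$B/r$ is admissible.
\end{lemma}

\begin{proof}
Let $v_k\in U_{n_k}(r)$, $n_k\to\infty$, and $S=\{v_k;\ k\in\N\}\subseteq U$.
By (\ref{eq:nested}), for each $n$, all but finitely many $v_k$ lie in $U_n(r)$
and so in $r^{-n}B^n(U)$. This settles (a). In case (c), we obtain
$\nu(S)\le r^{-n}\nu(B^n(U))$ for all $n$, so $\nu(S)=0$. In case (b), choose
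$\lambda<r$ with $\alpha(U_n(\lambda))\to0$. By (\ref{eq:nested}),
$\alpha(S)\le\alpha(U_n(\lambda))$ for all $n$, so $\alpha(S)=0$. In the last
two cases, $S$ is a totally bounded subset of the complete set $C$.
\end{proof}

\begin{lemma}
\label{re:omega}
If $B$ is admissible, then $\Omega=\bigcap_{n\in\N}\overline{U_n(1)}$ is a
compact subset of $C$.
\end{lemma}

\begin{proof}
$\Omega$ is a closed subset of $C$. Given a sequence $(w_n)$ in $\Omega$, choose
$v_n\in U_n(1)$ with $\|v_n-w_n\|<1/n$. Then $(v_n)$ has a convergent
subsequence, and so has $(w_n)$.
\end{proof}

The next fact is well known; compare \cite[Sec.5]{AGN} and
\cite[Prop.2.12]{Thi14}.

\begin{lemma}
\label{re:monotone}
An increasing sequence in a compact subset of $X$ converges, and its limit is
an upper bound of the sequence.
\end{lemma}

\begin{proof}
Since $X_+$ is closed, each cluster point dominates all terms of the sequence
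and hence all cluster points. So there is only one cluster point.
\end{proof}

\section{A substitute for finite suprema}
\label{sec:sup}

If finite suprema exist, an order-preserving map satisfies
\[
B(x_1)\lor\dots\lor B(x_m)\le B(x_1\lor\dots\lor x_m).
\]
In \cite[Thm.5.1]{AGN}, this inequality turns a periodic orbit into a lower
eigenvector. We construct an operation that satisfies the same inequality
up to a factor close to one, in any cone. The construction adapts the classical
iteration of a perturbed map $y\mapsto qB(y)+u$ (cf.\ \cite{KrRu,Kra,Nus81}),
with a perturbation that moves along the orbits of $x_1,\dots,x_m$.

\begin{proposition}
\label{re:join}
Let $B:C\to C$ be homogeneous and order-preserving. Let $m,n\in\N$, $q>1$ and
$\kappa=q+mq^{-n}$. Then there is a map $J:C^m\to C$ with the following
properties.
\begin{itemize}
\item[(a)] $J$ is invariant under permutations of its arguments and
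order-preserving in each of them.
\item[(b)] $J(x_1,0,\dots,0)=B^n(x_1)$.
\item[(c)] $J(B(x_1),\dots,B(x_m))\le\kappa\,B(J(x_1,\dots,x_m))$.
\item[(d)] If $B$ is bounded, then
$\|J(x_1,\dots,x_m)\|\le\|B\|_+^n\sum_{i=1}^m\|x_i\|$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\xi=(x_1,\dots,x_m)\in C^m$, write $B\xi=(B(x_1),\dots,B(x_m))$. Define
$J_k:C^m\to C$ for $k\in\Z_+$ by
\begin{equation}
\label{eq:recursion}
J_0(\xi)=\sum_{i=1}^mx_i,\qquad
J_{k+1}(\xi)=qB(J_k(\xi))+\sum_{i=1}^mB^{k+1}(x_i).
\end{equation}
Let $Q_k=1+q+\dots+q^k$, so that $Q_{k+1}=qQ_k+1$. By induction, each $J_k$ has
property (a), $J_k(x_1,0,\dots,0)=Q_kB^k(x_1)$, and, if $B$ is bounded,
$\|J_k(\xi)\|\le Q_k\|B\|_+^k\sum_i\|x_i\|$. So $J=J_n/Q_n$ satisfies (a), (b)
and (d).

To prove (c), we first show that
\begin{equation}
\label{eq:shift}
J_k(B\xi)\le J_{k+1}(\xi),\qquad k\in\Z_+.
\end{equation}
For $k=0$, the difference of the two sides is $qB(J_0(\xi))\ge0$. If
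(\ref{eq:shift}) holds for $k$, then
\[
\begin{split}
J_{k+1}(B\xi)&=qB(J_k(B\xi))+\sum_{i=1}^mB^{k+2}(x_i)\\
&\le qB(J_{k+1}(\xi))+\sum_{i=1}^mB^{k+2}(x_i)=J_{k+2}(\xi).
\end{split}
\]
Next, $J_0(\xi)\ge x_i$ and $J_{k+1}(\xi)\ge qB(J_k(\xi))$. Hence
$J_n(\xi)\ge q^nB^n(x_i)$ for each $i$. We apply $B$ and add over $i$,
\[
\sum_{i=1}^mB^{n+1}(x_i)\le mq^{-n}B(J_n(\xi)).
\]
With (\ref{eq:shift}) and (\ref{eq:recursion}), this gives
\[
J_n(B\xi)\le J_{n+1}(\xi)\le(q+mq^{-n})B(J_n(\xi)).
\]
Division by $Q_n$ yields (c).
\end{proof}

For fixed $q$, the factor $\kappa$ is close to $q$ as soon as $n$ is a large
multiple of $\ln m$. So the constant $\|B\|_+^n$ in (d) can be kept
subexponential in $m$. This will be essential in Section \ref{sec:chains}.

\begin{proof}[Proof of Theorem \ref{re:lower}]
By definition, $cw(B)\le\br_{cw}(B)$. For the converse, let
$B^m(w)\ge\lambda^mw$ with $w\in\dot C$, $m\in\N$ and $\lambda>0$. We have to
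show that $cw(B)\ge\lambda$, and we may assume that $\lambda=1$. With $J$ from
Proposition \ref{re:join}, set $y=J(w,B(w),\dots,B^{m-1}(w))$. By (c) and (a),
\[
\kappa B(y)\ge J(B(w),\dots,B^{m-1}(w),B^m(w))\ge y.
\]
By (a) and (b), $y\ge B^n(w)$. Further $B^n(w)\ne0$ because $B^{mn}(w)\ge w$.
So $y\in\dot C$ and $cw(B)\ge(q+mq^{-n})^{-1}$. Now let $n\to\infty$ and then
$q\to1$.
\end{proof}

\section{Increasing chains with bounded orbit segments}
\label{sec:chains}

Under the assumptions of Theorem \ref{re:main}, no periodic orbit is known in
advance. So we apply $J$ to longer and longer pieces of a single orbit. This
produces a finite increasing chain in which the image of each element almost
dominates the preceding element. We then select a part of the chain on which the
norms are under control. The selection is a two-parameter relative of a lemma
of Bonsall \cite{Bon} on unbounded sequences. Neither continuity nor
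compactness is used in this section.

\begin{proposition}
\label{re:chain}
Let $B:C\to C$ be bounded, homogeneous and order-preserving, with $\br_+(B)=1$.
Then, for each $L\in\N$, there exist $z_0,\dots,z_L\in C$ such that
\begin{align}
&z_l\le z_{l+1}\quad\hbox{and}\quad z_l\le(1+1/L)B(z_{l+1}),
&&0\le l<L,\label{eq:chain1}\\
&\|B^i(z_l)\|\le1,&&0\le l\le L,\ 0\le i\le2L,\label{eq:chain2}\\
&\|B^L(z_0)\|=1/2.\label{eq:chain3}
\end{align}
\end{proposition}

\begin{proof}
{\em Step 1: Choice of the parameters.}
Fix $L$ and let $q=1+1/(2L)$. For $n\in\N$, set
\[
N=Ln^2,\qquad M_n=\max_{0\le j\le2N}\|B^j\|_+\ge1.
\]
Since $\br_+(B)=1$, for each $\epsilon>0$ there is some $c_\epsilon$ with
$\|B^j\|_+\le c_\epsilon e^{\epsilon j}$ for all $j\in\Z_+$. Hence
$n^{-2}\ln M_n\to0$ as $n\to\infty$. We can therefore fix $n$ so large that
\begin{equation}
\label{eq:choice}
(N+1)q^{-n}\le\frac1{2L},\qquad (N+1)\,\|B\|_+^n\,M_n^2<2^{n^2-1}.
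\end{equation}
Let $J$ be the map of Proposition \ref{re:join} for these $n$ and $q$ and for
$m=N+1$. Then $\kappa\le1+1/L$.

\smallskip
{\em Step 2: A long chain.}
By (\ref{eq:radius}), $\|B^{2N+n}\|_+\ge1$. Choose $x\in U$ with
$\|B^{2N+n}(x)\|\ge1/2$, and define
\[
y_k=J\big(B^N(x),B^{N-1}(x),\dots,B^{N-k}(x),0,\dots,0\big),\qquad k=0,\dots,N,
\]
where the last $N-k$ arguments are zero. Let $0\le k<N$. By Proposition
\ref{re:join} (c) and (a),
\[
\begin{split}
\kappa B(y_{k+1})&\ge J\big(B^{N+1}(x),B^N(x),\dots,B^{N-k}(x),0,\dots,0\big)\\
&\ge J\big(0,B^N(x),\dots,B^{N-k}(x),0,\dots,0\big)=y_k.
\end{split}
\]
Property (a) also gives $y_k\le y_{k+1}$. Thus
\begin{equation}
\label{eq:long}
y_k\le y_{k+1},\qquad y_k\le(1+1/L)B(y_{k+1}),\qquad 0\le k<N.
\end{equation}
On the rectangle $R=\{0,\dots,2N\}\times\{0,\dots,N\}$, define
$a(j,k)=\|B^j(y_k)\|$. By Proposition \ref{re:join} (b) and (d),
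$y_0=B^{N+n}(x)$ and $\|y_k\|\le(N+1)\|B\|_+^nM_n$. The choice of $x$ and
(\ref{eq:choice}) now give
\begin{equation}
\label{eq:array}
a(N,0)\ge1/2,\qquad a(j,k)<2^{n^2-1}\quad\hbox{for all }(j,k)\in R.
\end{equation}

\smallskip
{\em Step 3: Selection of a window.}
For $(j,k)\in R$, let
\[
W(j,k)=\{j-L,\dots,j+L\}\times\{k,\dots,k+L\}.
\]
We claim that there is some $(j,k)\in R$ such that
\begin{equation}
\label{eq:window}
W(j,k)\subseteq R,\qquad a(j,k)>0,\qquad a\le2a(j,k)\ \hbox{ on }W(j,k).
\end{equation}
Suppose not. We construct points $(j_t,k_t)\in R$ for $t=0,\dots,n^2$ with
\[
|j_t-N|\le tL,\qquad 0\le k_t\le tL,\qquad a(j_t,k_t)\ge2^{t-1}.
\]
Start with $(j_0,k_0)=(N,0)$. If $t<n^2$ and $(j_t,k_t)$ has been found, then
$W(j_t,k_t)\subseteq R$ because $(t+1)L\le N$. Since (\ref{eq:window}) fails,
$W(j_t,k_t)$ contains a point at which $a$ exceeds $2a(j_t,k_t)$. We take it as
$(j_{t+1},k_{t+1})$. For $t=n^2$, we obtain a contradiction to (\ref{eq:array}).

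With $(j,k)$ as in (\ref{eq:window}), we have $j\ge L$ and $k+L\le N$, and we set
\[
z_l=\frac{1}{2a(j,k)}\,B^{j-L}(y_{k+l}),\qquad l=0,\dots,L.
\]
Since $B^{j-L}$ is homogeneous and order-preserving, (\ref{eq:chain1}) follows
from (\ref{eq:long}). For $0\le i\le2L$, we have
$\|B^i(z_l)\|=a(j-L+i,k+l)/(2a(j,k))$. This gives (\ref{eq:chain2}) and
(\ref{eq:chain3}).
\end{proof}

\section{The cone spectral radius as eigenvalue}
\label{sec:eigen}

We pass to the limit three times. The first limit yields an infinite chain, the
second a lower eigenvector whose orbit stays in a compact set, and the third an
eigenvector.

\begin{proof}[Proof of Theorem \ref{re:main}]
After replacing $B$ by $B/r$, we have $\br_+(B)=1$, and $B$ is admissible. Let
$\Omega$ be the compact set in Lemma \ref{re:omega}. For each $L\in\N$, let
$z_0^L,\dots,z_L^L$ be given by Proposition \ref{re:chain}, and set
$w_l^L=B^L(z_l^L)$. By (\ref{eq:chain1}) and (\ref{eq:chain3}),
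\begin{equation}
\label{eq:wL}
w_l^L\le w_{l+1}^L,\quad w_l^L\le(1+1/L)B(w_{l+1}^L)\quad(0\le l<L),
\qquad\|w_0^L\|=1/2.
\end{equation}
By (\ref{eq:chain2}) and (\ref{eq:nested}),
\begin{equation}
\label{eq:wL-U}
B^i(w_l^L)\in U_{L+i}(1)\subseteq U_L(1),\qquad 0\le i,l\le L.
\end{equation}

Take $i=0$. Since $B$ is admissible, for each $l$, every subsequence of
$(w_l^L)_{L>l}$ has a convergent subsequence. A diagonal procedure provides a
sequence $L_s\to\infty$ and points $w_l\in C$ such that $w_l^{L_s}\to w_l$ as
$s\to\infty$, for every $l\in\Z_+$. Since $B$ is continuous and $X_+$ is closed,
(\ref{eq:wL}) implies
\[
w_l\le w_{l+1},\qquad w_l\le B(w_{l+1})\quad(l\in\Z_+),\qquad\|w_0\|=1/2.
\]
Since the sets $U_L(1)$ decrease and $B^i$ is continuous, (\ref{eq:wL-U}) implies
\[
B^i(w_l)\in\Omega,\qquad i,l\in\Z_+.
\]

In particular, $(w_l)$ is an increasing sequence in $\Omega$. By Lemma
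\ref{re:monotone}, it converges to some $w\ge w_0$. We let $l\to\infty$ in the
last two displays and obtain
\[
w\le B(w),\qquad B^i(w)\in\Omega\quad(i\in\Z_+).
\]

So $(B^i(w))$ is an increasing sequence in $\Omega$ as well. By Lemma
\ref{re:monotone}, it converges to some $v\in\Omega\subseteq C$ with $v\ge w$.
By continuity, $B(v)=v$. Finally, $v\ne0$ because $v\ge w_0\in\dot X_+$.
\end{proof}

Corollary \ref{re:cases} follows from Theorem \ref{re:main} and Lemma
\ref{re:suff}.

\section{The upper Collatz-Wielandt bound}
\label{sec:upper}

Here $C=X_+$. As in \cite{AGN,LLNW,Thi14}, we perturb $B$ in the direction of
$u$. The estimate (\ref{eq:contract}) below is the familiar contraction property
of such perturbations (cf.\ \cite{Kra}). Since the iterates themselves serve as test vectors,
they need not converge, and so the cone need not be normal or complete.

\begin{proof}[Proof of Theorem \ref{re:upper}]
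If $au\le x\le bu$ with $a,b>0$ and $B(x)\le\lambda x$, then
$B^n(u)\le(b/a)\lambda^nu$ for all $n$. This shows that $\eta^u(B)\le CW_u(B)$.

By scaling, it remains to show that $\eta^u(B)<1$ implies $CW_u(B)\le1$. If
$\eta^u(B)<1$, then $B^k(u)\le\theta u$ for some $k\in\N$ and $\theta\in(0,1)$.
By iteration, we find $m\in\N$ and $\delta>0$ such that $B^m(u)\le\delta u$ and
$c\delta\|u\|<1$, with $c$ from (\ref{eq:ubound}). For $\epsilon\in(0,1)$, set
\[
T_\epsilon(x)=B(x)+\epsilon u,\qquad
y_\epsilon=\delta u+T_\epsilon^m(u)-B^m(u).
\]
Then $0\le T_\epsilon^m(u)\le y_\epsilon$. Since $B$ is continuous,
$y_\epsilon\to\delta u$ as $\epsilon\to0$. So we can fix $\epsilon$ such that
$T=T_\epsilon$ satisfies
\[
T^{m+1}(u)\le B(y_\epsilon)+\epsilon u\le(c\|y_\epsilon\|+\epsilon)u\le u.
\]
The sequence $x_n=T^n(0)$ is increasing, and
\[
\epsilon u=x_1\le x_n\le x_{n(m+1)}\le T^{n(m+1)}(u)\le u,\qquad n\in\N.
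\]
In particular, $x_n\sim u$. We claim that
\begin{equation}
\label{eq:contract}
x_{n+1}\le(1+t_n)x_n,\qquad t_n=(1-\epsilon)^{n-1}/\epsilon,\qquad n\in\N.
\end{equation}
For $n=1$, this follows from $x_2\le u=t_1x_1$. If it holds for $n$, then,
because $x_{n+1}\le u$,
\[
\begin{split}
x_{n+2}&\le(1+t_n)B(x_n)+\epsilon u=(1+t_n)x_{n+1}-t_n\epsilon u\\
&\le\big(1+(1-\epsilon)t_n\big)x_{n+1}.
\end{split}
\]
This proves (\ref{eq:contract}). Hence $B(x_n)\le x_{n+1}\le(1+t_n)x_n$ and
$CW_u(B)\le1+t_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{re:all}]
If $r>0$, Theorem \ref{re:main} provides $v\in\dot X_+$ with $B(v)=rv$, so
$cw(B)\ge r$. This inequality is trivial if $r=0$. The first assertion now
follows from (\ref{eq:ineq}).

Assume (\ref{eq:ubound}). Then
$\eta^u(B)^{n+1}\le\|B^{n+1}\|_u\le c\|B^n(u)\|$ for all $n$, and so
$\eta^u(B)\le\gamma_B(u)\le r$. In view of Theorem \ref{re:upper}, it remains to
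show that $\eta^u(B)\ge r$ if $r>0$. By (\ref{eq:ubound}), $v=B(v)/r\le bu$ for
some $b>0$. If $B^n(u)\le\lambda^nu$ with $n\in\N$ and $\lambda\ge0$, then
\[
v=r^{-nk}B^{nk}(v)\le b(\lambda/r)^{nk}u,\qquad k\in\N.
\]
Since $v\in\dot X_+$ and $X_+$ is closed, this forces $\lambda\ge r$.
\end{proof}

\section{Examples in a space of null sequences}
\label{sec:examples}

Let $X=\R^2\times c_0$ with the maximum norm, and let $C=X_+$ consist of all
$(s,t,x)$ whose coordinates are nonnegative. We write $a\land b=\min\{a,b\}$. The
maps below are homogeneous, order-preserving and Lipschitz continuous.

\begin{example}
\label{exp:sharp}
For $\epsilon\in(0,1]$ and $\delta\in\{0,1\}$, let
\[
B(s,t,x)=\big(\delta s,\ t+\delta s,\
(\epsilon t,\ x_1\land\epsilon t,\ x_2\land\epsilon t,\dots)\big).
\]
Then $\|B^n\|_+=1+\delta n$, so $r=\br_+(B)=1$. For every point of $B^n(U)$, the
terms of the sequence component with index greater than $n$ lie in
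$[0,\epsilon]$. Hence $\alpha(B^n(U))\le\epsilon$ for all $n\in\N$.

However, $B$ has no positive eigenvalue. Let $B(s,t,x)=\lambda(s,t,x)\ne0$.
If $\delta s>0$, the first coordinate gives $\lambda=1$, which is incompatible
with the second. So $\delta s=0$. Then $t>0$, for otherwise $B(s,t,x)=0$.
It follows that $\lambda=1$ and, recursively, $x_j=\epsilon t$ for all $j$.
This contradicts $x\in c_0$.

So no positive bound on $r^{-n}\alpha(B^n(U))$ suffices in Corollary
\ref{re:cases} (c). The case $\delta=1$ shows that
$\alpha(B^n(U))/\|B^n\|_+\to0$ does not suffice either. Since $\rho(B)\le r$,
the inequality in Corollary \ref{re:cases} (b) must be strict.
\end{example}

\begin{example}
\label{exp:two}
For $\theta\in\{0,1/2\}$, let
\[
B(s,t,x)=\big(s,\ \theta t,\ ((2x_j)\land t)_{j\in\N}\big).
\]
In both cases, $\br_+(B)=1$.

(a) Let $\theta=1/2$. The sequence component of $B^n(s,t,x)$ has the terms
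$(2^nx_j)\land(2^{1-n}t)$. So $\alpha(B^n(U))\le2^{1-n}$, and conditions (b) and
(c) of Corollary \ref{re:cases} hold. But
$S=\{(0,1,x)\in X_+;\ \|x\|\le4^{-m}\}$ satisfies
$\alpha(B^m(S))=2^m\alpha(S)>0$. So (\ref{eq:set-contr}), with $\nu=\alpha$, fails
for every $m$.

(b) Let $\theta=0$ and $u=(1,1,(1/j)_{j\in\N})$. Then $B(u)\le2u$ and
$B^2(s,t,x)=(s,0,0)$. So $B^2$ is compact and uniformly $u$-bounded, and
$\eta^u(B)=1$. If $y=(s,t,x)\sim u$, then $0<2x_j\le t$ for large $j$, and
$\|B\|_y=2$. Hence $CW_u(B)=2$. In Theorems \ref{re:upper} and \ref{re:all} it is
therefore not enough that a power of $B$ be uniformly $u$-bounded.
\end{example}

\section{Application to homogeneous semiflows}
\label{sec:semiflow}

The solution maps of delay equations and age-structured models are typically
not compact for small times, even if they are for large times. Since Theorem
\ref{re:main} applies to all roots of an admissible map, it still yields
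an exponential solution.

\begin{theorem}
Let $B_t:C\to C$, $t>0$, be continuous, homogeneous, order-preserving maps such
that $B_{t+s}=B_tB_s$ for $t,s>0$ and $t\mapsto B_t(x)$ is continuous for each
$x\in C$. Assume that $r=\br_+(B_1)>0$ and that $B_1/r$ is admissible; the
latter holds if some $B_t$ is compact.

Then there exists some $v\in\dot C$ such that $B_t(v)=r^tv$ for all $t>0$.
\end{theorem}

\begin{proof}
If some $B_t$ is compact, then $B_1$ is power compact, and Lemma \ref{re:suff}
applies. After replacing $B_t$ by $r^{-t}B_t$, we have $r=1$.

Let $p\in\N$ and $F=B_{1/p}$. Since $F^p=B_1$, we have $\br_+(F)=1$. To see that
$F$ is admissible, let $n_k\to\infty$ and $F^j(x_k)\in U$ for $0\le j\le n_k$.
Along a subsequence, $n_k=pm_k+l$ with a fixed $l\in\{0,\dots,p-1\}$. Since $B_1$
is admissible, $B_1^{m_k}(x_k)$ converges along a further subsequence, and so
does $F^{n_k}(x_k)=F^l(B_1^{m_k}(x_k))$.

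By Theorem \ref{re:main}, for each $n\in\N$, the map $B_{1/n!}$ has a fixed point
$v_n\in C$ with $\|v_n\|=1$. Since $B_1^j(v_n)=v_n$ for all $j$ and $B_1$ is
admissible, a subsequence of $(v_n)$ converges to some $v\in C$ with $\|v\|=1$. If
$t>0$ is rational, then $B_t(v_n)=v_n$ for all large $n$, and so $B_t(v)=v$.
Continuity in $t$ extends this to all $t>0$.
\end{proof}

\end{document}
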